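\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\zz}{\mathfrak z}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Grit}{\operatorname{Grit}}
\newcommand{\Borch}{\operatorname{Borch}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\rk}{\operatorname{rk}}
\DeclareMathOperator*{\Res}{Res}

\begin{document}

\title{Gritsenko lifts which are Borcherds products}
\author{Claude}
\date{Autonomous unpublished manuscript}

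\begin{abstract}
We determine the Gritsenko lifts with trivial character which are Borcherds products, in every weight and for every positive definite even lattice. The theta block conjecture of Gritsenko, Poor and Yuen, proved by Wang and Williams, says that the lift of a pure theta block of $q$-order one is a Borcherds product. We prove the converse: there are no other examples. This includes the paramodular forms of weights $2$ and $3$. It follows that no Gritsenko lift on $\mathrm{O}(2,n)$ with $n>10$ is a Borcherds product. The proof converts the third Fourier--Jacobi coefficient into a sum of residues over the denominator of a theta block and expands this sum at torsion points.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $L\neq 0$ be a positive definite even lattice. There are two standard ways to pass from Jacobi forms for $L$ to modular forms for the orthogonal group of $2U\oplus L(-1)$. The Gritsenko lift \cite{Gri94} is a sum of Hecke translates of a holomorphic Jacobi form, and its Fourier coefficients are explicit. The Borcherds product \cite{Bor95,Bor98} starts from a Jacobi form of weight $0$, and its divisor is explicit. A modular form which arises in both ways gives an identity between an infinite sum and an infinite product. Igusa's cusp form $\chi_{10}$ is the basic example, and many others occur as denominator functions of Lorentzian Kac--Moody algebras \cite{GN98}. It is natural to ask for the complete list.

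Gritsenko, Poor and Yuen \cite{GPY15} proposed a large family. Their theta block conjecture says that if the function
\begin{equation}\label{eq:pure}
\eta(\tau)^{2k}\prod_{i=1}^{12-k}\frac{\vartheta(\tau,(\ell_i,\zz))}{\eta(\tau)},\qquad \ell_i\in L^*\setminus\{0\},
\end{equation}
is a holomorphic Jacobi form, then its Gritsenko lift is a Borcherds product. We call \eqref{eq:pure} a \emph{pure theta block of $q$-order one}. They stated the conjecture for lattices of rank one, that is, for paramodular forms, and proved it for $k\geq 4$. Infinite families of weights $2$ and $3$ were treated in \cite{PSY18,GW20,DW22}, and the general case was proved by Wang and Williams \cite{WW24}.

These results do not say that the family is complete. The first Fourier--Jacobi coefficient of a Borcherds product is a theta block in the sense of \cite{GSZ}, but it may have theta functions in its denominator, and there are many holomorphic Jacobi forms of this shape. For Siegel modular forms of level one, Heim and Murase \cite{HM} showed that $\chi_{10}$ is the only example. We know of no published classification for general level or for lattices of higher rank. Our main result gives this classification.

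\begin{theorem}[see \S\ref{sec:main}]\label{thm:main}
Let $\varphi\neq 0$ be a holomorphic Jacobi form of weight $k$ and index $1$ for $L$. Then $\Grit(\varphi)$ is a constant multiple of a Borcherds product if and only if $\varphi$ is a constant multiple of a pure theta block of $q$-order one.
\end{theorem}

The new assertion is the ``only if'' part. It has the following consequences.

\begin{corollary}[see \S\ref{sec:main}]\label{cor:main}
Suppose that the divisor of a non-zero Gritsenko lift of weight $k$ for $2U\oplus L(-1)$ is supported on rational quadratic divisors. Then $2\leq k\leq 11$, the lattice $L$ embeds isometrically into $\ZZ^{12-k}$, and $\rk L\leq 8$. For each $L$ there are only finitely many such lifts up to scalars.
\end{corollary}

Let us describe the proof. One sees quickly that $\varphi$ must be a theta block of $q$-order one, and one can restrict it to a single elliptic variable. The problem is to exclude a denominator. We express the difference between the third Fourier--Jacobi coefficients of the two lifts as a sum over the thirteen pairs of points of order $2$, $3$ and $4$ on an elliptic curve. This sum turns out to be a divided difference of order twelve. It therefore equals a sum of residues, with one term for each theta function in the denominator (Proposition \ref{prop:residue}).

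We then have to show that these residues cannot cancel. We expand them around a torsion point and compare their orders at the cusps. For $k\geq 4$ the points of order $7$ suffice. In weights $2$ and $3$ the leading terms can cancel there. Weight $3$ is settled by points of order $14$, and weight $2$ by an induction along the points of order $14\cdot 2^n$.

The paper is arranged as follows. In \S\ref{sec:background} we recall the two lifts and the results which we quote. In \S\ref{sec:hecke} we study Hecke operators on theta blocks and prove the residue formula. In \S\ref{sec:torsion} we expand the residues at torsion points, and in \S\ref{sec:cases} we exclude denominators. The theorem and the corollary are deduced in \S\ref{sec:main}.

We write $q=e^{2\pi i\tau}$, $\zeta=e^{2\pi iz}$, $\zeta^\ell=e^{2\pi i(\ell,\zz)}$ and $\Delta=\eta^{24}$. The fractional part of $x\in\RR$ is $\{x\}$, and $x_+=\max(x,0)$. The hyperbolic plane is denoted by $U$.

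\section{Background: additive and multiplicative lifts}\label{sec:background}

A Jacobi form of weight $k\in\ZZ$ and index $t$ for $L$ is a holomorphic function on $\HH\times(L\otimes\CC)$ such that
\begin{align*}
\varphi\Big(\frac{a\tau+b}{c\tau+d},\frac{\zz}{c\tau+d}\Big)&=(c\tau+d)^k e^{\pi i t c(\zz,\zz)/(c\tau+d)}\varphi(\tau,\zz),&& \begin{pmatrix}a&b\\c&d\end{pmatrix}\in\SL_2(\ZZ),\\
\varphi(\tau,\zz+x\tau+y)&=e^{-\pi i t((x,x)\tau+2(x,\zz))}\varphi(\tau,\zz),&& x,y\in L,
\end{align*}
and which has an expansion
\[
\varphi=\sum_{n\gg-\infty}\varphi_n(\zz)q^n=\sum_{n\gg-\infty}\sum_{\ell\in L^*}f(n,\ell)q^n\zeta^\ell.
\]
Such a form is called \emph{weakly holomorphic}. It is \emph{weak} if only terms with $n\geq 0$ occur, and \emph{holomorphic} if only terms with $2nt\geq(\ell,\ell)$ occur. A non-zero holomorphic Jacobi form of positive index has weight $k\geq\frac12\rk L$ (see \cite{Gri94}). In rank one, Skoruppa's theorem says that there is none of weight $1$ (see \cite[Theorem 5.7]{EZ}).

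The Hecke operator $T_m$ preserves the weight and multiplies the index by $m$. It is given by
\begin{equation}\label{eq:hecke}
\varphi|T_m=\frac1m\sum_{\substack{ad=m,\ a>0\\ b\bmod d}}a^k\varphi\Big(\frac{a\tau+b}{d},a\zz\Big)
=\sum_n\sum_{d\mid(n,m)}d^{k-1}\varphi_{nm/d^2}(d\zz)\,q^n .
\end{equation}
We use coordinates $(\tau,\zz,\omega)$ on the symmetric domain of $2U\oplus L(-1)$ and put $\xi=e^{2\pi i\omega}$.

\begin{theorem}[see \cite{Gri94}]
Let $\varphi$ be a holomorphic Jacobi form of weight $k$ and index $1$. Then
\[
\Grit(\varphi)=f(0,0)G_k(\tau)+\sum_{m\geq1}(\varphi|T_m)\,\xi^m
\]
is a modular form of weight $k$ for the discriminant kernel of $2U\oplus L(-1)$. Here $G_k$ is the Eisenstein series whose coefficient of $q$ is $1$, and $f(0,0)=0$ unless $k\geq4$ is even.
\end{theorem}

The odd Jacobi theta function is
\[
\vartheta(\tau,z)=q^{1/8}(\zeta^{1/2}-\zeta^{-1/2})\prod_{n\geq1}(1-q^n\zeta)(1-q^n\zeta^{-1})(1-q^n).
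\]

\begin{definition}
Let $c:L^*\to\ZZ$ be even and finitely supported. The \emph{theta block} with exponents $c$ is
\[
\Theta_c=\eta^{c(0)}\prod_{\ell>0}\Big(\frac{\vartheta(\tau,(\ell,\zz))}{\eta(\tau)}\Big)^{c(\ell)},
\]
where $\ell>0$ runs over one vector from each pair $\pm\ell\neq0$. Its weight is $c(0)/2$ and its \emph{$q$-order} is $\frac1{24}\sum_\ell c(\ell)$. A vector $\ell\neq0$ with $c(\ell)<0$ is called a \emph{denominator}. The block is \emph{pure} if it has no denominator.
\end{definition}

A theta block of $q$-order $v$ has the product expansion
\begin{equation}\label{eq:blockproduct}
\Theta_c=q^v\prod_{\ell>0}(\zeta^{\ell/2}-\zeta^{-\ell/2})^{c(\ell)}\prod_{n\geq1}\prod_{\ell\in L^*}(1-q^n\zeta^\ell)^{c(\ell)}.
\end{equation}

\begin{theorem}[{see \cite{Bor98} and \cite[Theorem 4.2]{Gri18}}]
Let $\psi=\sum g(n,\ell)q^n\zeta^\ell$ be a weakly holomorphic Jacobi form of weight $0$ and index $1$, with $g(n,\ell)\in\ZZ$ whenever $2n\leq(\ell,\ell)$. Put $c(\ell)=g(0,\ell)$, and let $C$ be the index of $\Theta_c$. The Borcherds product of $\psi$ is a meromorphic modular form which is given, for large $\operatorname{Im}\omega$, by
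\begin{equation}\label{eq:borch}
\Borch(\psi)=\Theta_c\,\xi^C\exp\Big(-\sum_{m\geq1}(\psi|T_m)\,\xi^m\Big).
\end{equation}
\end{theorem}

We also need Wirthm\"uller's theorem \cite{Wir92} for the root system $D_{11}$. The Weyl invariant weak Jacobi forms for $D_{11}$ are generated over $\CC[E_4,E_6]$ by forms of index $1$ and weights $0,-2,-4,-11$, together with forms of index $2$ and weights $-6,-8,\dots,-20$. In particular,
\begin{equation}\label{eq:wir}
\text{a non-zero form of this type of index $m$ has weight at least $-11m$.}
\end{equation}

\section{Hecke operators on theta blocks}\label{sec:hecke}

\subsection{Notations and basic properties}

Put $\theta(z)=\vartheta(\tau,z)/\eta(\tau)^3$ and $\Lambda=\ZZ+\ZZ\tau$, so that $\theta'(0)=2\pi i$. For a function $g$ of one variable we write
\[
g^c=\prod_{\ell>0}g((\ell,\zz))^{c(\ell)}.
\]
A theta block of $q$-order one and weight $k$ is then $\varphi=\Delta\,\theta^c$, where $\sum_{\ell>0}c(\ell)=12-k$.

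For an integral matrix $M=\left(\begin{smallmatrix}a&b\\0&d\end{smallmatrix}\right)$ with $a>0$ and $ad=m>0$, we define
\[
\theta_M(z)=a^{-1}\theta(M\tau,az),\qquad \delta_M(\tau)=\frac{a^{12}\Delta(M\tau)}{m\,\Delta(\tau)}.
\]
The function $\theta_M$ is odd and $\theta_M'(0)=2\pi i$. Its zeros are simple and form a lattice $\Lambda_M$. As $M$ runs over the matrices in \eqref{eq:hecke}, $\Lambda_M$ runs over the lattices containing $\Lambda$ with index $m$. For a theta block $\varphi$ of $q$-order one, \eqref{eq:hecke} reads
\begin{equation}\label{eq:quotient}
\frac{\varphi|T_m}{\varphi}=\sum_{\det M=m}\delta_M\,(\theta_M/\theta)^c .
\end{equation}
The coefficients $\delta_M$ do not depend on $c$ or $k$, and they do not vanish on $\HH$.

\subsection{Pure theta blocks}

The following identity is the content of the theta block conjecture, proved in \cite{WW24}. We need it also for a block which is not a holomorphic Jacobi form, so we include a proof. The method of combining the symmetry in $q$ and $\xi$ with a lower bound for weights goes back to Aoki \cite{Aok00}. It was applied to Weyl invariant forms in \cite[\S6]{Wan21} and \cite{WW24}.

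\begin{proposition}\label{prop:pure}
Let $\varphi$ be as in \eqref{eq:pure} with $k\geq1$, and put $\psi=-(\varphi|T_2)/\varphi$. Then
\begin{equation}\label{eq:identity}
\sum_{m\geq1}(\varphi|T_m)\,\xi^m=\varphi\,\xi\exp\Big(-\sum_{m\geq1}(\psi|T_m)\,\xi^m\Big)
\end{equation}
as formal power series in $\xi$.
\end{proposition}

\begin{proof}
We have $(\theta_M/\theta)(0)=1$. By \eqref{eq:quotient}, after division by $\varphi$ the identity is therefore a specialization of the one for $\varphi=\Delta\prod_{i=1}^{11}\theta(z_i)$. This $\varphi$ is a Weyl invariant weak Jacobi form of weight $1$ and index $1$ for $D_{11}$. The function $\psi$ is holomorphic by \eqref{eq:quotient}. By \eqref{eq:hecke} and \eqref{eq:blockproduct} it is weak, and $\psi_0=-\varphi_2/\varphi_1=\sum c(\ell)\zeta^\ell$. Hence the right side of \eqref{eq:identity} equals
\[
q\xi\,\varphi_1(\zz)\exp\Big(-\sum_{\substack{n,m\geq0\\(n,m)\neq(0,0)}}\ \sum_{d\mid(n,m)}d^{-1}\psi_{nm/d^2}(d\zz)\,q^n\xi^m\Big).
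\]
Thus both sides are symmetric in $q$ and $\xi$. Suppose that they first differ at $\xi^m$, so that $m\geq2$. The difference of the two coefficients is a Weyl invariant weak Jacobi form of weight $1$ and index $m$, and it is $O(q^m)$ by symmetry. Its quotient by $\Delta^m$ has weight $1-12m<-11m$, contrary to \eqref{eq:wir}.
\end{proof}

\subsection{The first Fourier--Jacobi coefficient}

\begin{lemma}\label{lem:order}
Suppose that $\Grit(\varphi)=\Borch(\psi)$. Then $\varphi$ is a theta block of $q$-order one, $\psi=-(\varphi|T_2)/\varphi$, and \eqref{eq:identity} holds. In particular, every quotient $(\varphi|T_m)/\varphi$ is holomorphic, and
\begin{equation}\label{eq:third}
\frac{\varphi|T_3}{\varphi}-\frac12\psi^2+\psi|T_2=0 .
\end{equation}
\end{lemma}

\begin{proof}
For generic real $\zz$, a theta block has no zero in $\tau\in\HH$, while $G_k$ has one. Comparing the first Fourier--Jacobi coefficients, we get $f(0,0)=0$, $C=1$ and $\varphi=\Theta_c$ in \eqref{eq:borch}. It only remains to prove that the $q$-order $v\geq1$ of $\varphi$ equals $1$.

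Assume that $v\geq2$, and put $w=\lfloor v/2\rfloor$. By \eqref{eq:blockproduct} we have $\varphi_{v+1}=-\psi_0\varphi_v$. It follows from \eqref{eq:hecke} that $\psi=\lambda(\zz)q^{-w}+O(q^{1-w})$, where $\lambda=-1$ for even $v$ and $\lambda=\psi_0$ for odd $v$. Then $\psi|T_m$ begins with $m^{-1}\lambda(m\zz)q^{-mw}$. The coefficient of $q^{-3w}\xi^3$ in the exponential in \eqref{eq:identity}, evaluated at $\zz=0$, is therefore the coefficient of $X^3$ in $(1-X)^{\lambda(0)}$. It is non-zero, because $\lambda(0)$ is $-1$ or $24v$. But $(\varphi|T_4)/\varphi=O(q^{1-v})$ and $1-v>-3w$. This is a contradiction.
\end{proof}

From now until \S\ref{sec:main} we work with one elliptic variable. Thus $c:\ZZ\to\ZZ$ is even and finitely supported, $\sum_jc(j)=24$, $c(0)=2k$, and $\varphi=\Delta\prod_{j>0}\theta(jz)^{c(j)}$. The order of $\varphi$ at a point of exact order $n$ in $\CC/\Lambda$ is
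\[
\nu(n)=\sum_{j>0,\ n\mid j}c(j).
\]

\begin{lemma}\label{lem:constraints}
Suppose that $\varphi$ is a holomorphic Jacobi form and that $(\varphi|T_p)/\varphi$ is holomorphic for all primes $p$. Then
\begin{gather}
0\leq\nu(n')\leq\nu(n)\qquad\text{whenever } n\mid n',\label{eq:monotone}\\
\sum_{j>0}c(j)\{jx\}(1-\{jx\})\leq2\qquad\text{for all }x\in\RR.\label{eq:holomorphic}
\end{gather}
\end{lemma}

\begin{proof}
Clearly $\nu\geq0$. Let $z_0$ have order $pn$ modulo $\Lambda$. Its order modulo $\Lambda_M$ is $n$ for exactly one $M$ of determinant $p$, and it is $pn$ for the others. So one term of \eqref{eq:quotient} has order $\nu(n)-\nu(pn)$ at $z_0$, and the other terms are holomorphic there. This gives \eqref{eq:monotone}.

The second assertion is the usual condition at the cusps (see \cite{GPY15,GSZ}). For generic real $y$, the function $q^{x^2/2}\theta(x\tau+y)$ has $q$-order $-\frac12\{x\}(1-\{x\})$. Since $\varphi$ is a holomorphic Jacobi form, $q^{x^2\sum_{j>0}c(j)j^2/2}\varphi(\tau,x\tau+y)$ has non-negative $q$-order.
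\end{proof}

\subsection{A residue formula}

We define
\begin{equation}\label{eq:F}
F(x)=\frac{\theta(x)}{\theta(3x)\theta(4x)}\prod_{j\in\ZZ}\theta(x-jz)^{c(j)}.
\end{equation}

\begin{proposition}\label{prop:residue}
The function $F$ is odd and elliptic in $x$. With $\psi=-(\varphi|T_2)/\varphi$, the equation \eqref{eq:third} holds if and only if, for generic $z$,
\begin{equation}\label{eq:residue}
\sum_{b\neq0,\ c(b)<0}\ \Res_{x=bz}F(x)\,dx=0 .
\end{equation}
Here we assume $k\geq1$.
\end{proposition}

\begin{proof}
Let $D$ be the left side of \eqref{eq:third}. By \eqref{eq:quotient},
\begin{equation}\label{eq:D}
\begin{split}
D=\sum_{\det M=3}\delta_M(\theta_M/\theta)^c&-\frac12\Big(\sum_{\det M=2}\delta_M(\theta_M/\theta)^c\Big)^2\\
&-\frac12\sum_{\det M=\det M'=2}\delta_{M'}(M\tau)\,(\theta_{M'M}/\theta_M)^c .
\end{split}
\end{equation}
The function $|\theta_M(z)|\exp(-\pi\det M\,(\operatorname{Im}z)^2/\operatorname{Im}\tau)$ is $\Lambda$-periodic. By Liouville's theorem, each identity between theta functions below can therefore be checked by comparing divisors and values at $z=0$.

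Let $M_1,M_2,M_3$ be the three matrices of determinant $2$. For $M=M_1$ there is exactly one $M'$ with $\Lambda_{M'M}=\frac12\Lambda$. For this $M'$ we have
\[
\theta_{M'M}/\theta_M=\theta_{M_2}\theta_{M_3}/\theta^2,\qquad \delta_{M}(\tau)\,\delta_{M'}(M\tau)=2^{10}.
\]
Since $\Delta(2\tau)\Delta(\frac\tau2)\Delta(\frac{\tau+1}2)=-\Delta(\tau)^3$, we also have $\delta_{M_1}\delta_{M_2}\delta_{M_3}=-2^9$. So this term of \eqref{eq:D} cancels the cross term of $M_2$ and $M_3$ in the square. The other two cross terms cancel in the same way. For the six remaining pairs $(M,M')$, the groups $\Lambda_{M'M}/\Lambda$ are the six cyclic subgroups of order $4$.

Put $X=\wp/(2\pi i)^2$. Let $P$ run over the $3+4+6=13$ points of exact order $2$, $3$ or $4$, taken up to sign, and put $g_P(z)=\theta(z)^2(X(z)-X(P))$. The three functions $(\theta_M/\theta)^2$ with $\det M=2$, the four functions $\theta_M/\theta$ with $\det M=3$, and the six remaining functions $\theta_{M'M}/\theta_M$ are exactly the $g_P$. Hence
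\[
D=(\theta^c)^2\sum_P\gamma_P\,R(X(P)),\qquad R(s)=\prod_{j>0}(X(jz)-s)^{c(j)},
\]
where the $\gamma_P=\gamma_P(\tau)\neq0$ do not depend on $c$.

By Proposition \ref{prop:pure}, $D=0$ for $\varphi=\Delta\theta^{11}$. This says that $\sum_P\gamma_PX(P)^i=0$ for $0\leq i\leq11$. The thirteen numbers $X(P)$ are distinct, so $\gamma_P=\gamma/\Pi'(X(P))$, where $\Pi(s)=\prod_P(s-X(P))$ and $\gamma\neq0$. The rational function $R$ has degree $12-k\leq11$, so $R(s)\,ds/\Pi(s)$ has no residue at infinity. By the residue theorem, $D=0$ if and only if the residues of this form at the poles of $R$ add up to zero.

Finally we substitute $s=X(x)$. We have
\[
X(jz)-X(x)=\frac{\theta(x+jz)\theta(x-jz)}{\theta(x)^2\theta(jz)^2},\qquad
\frac{X'(x)}{\Pi(X(x))}=\mathrm{const}\cdot\frac{\theta(x)^{25}}{\theta(3x)\theta(4x)}.
\]
So $R(s)\,ds/\Pi(s)$ becomes $F(x)\,dx$, up to a non-zero factor independent of $x$.
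\end{proof}

\section{Expansions at torsion points}\label{sec:torsion}

In this section we assume that $k\geq2$ and that \eqref{eq:residue} holds.

\subsection{Positions and masses}

Fix $N\geq2$ and an integer $h$ prime to $N$. For $p\in\ZZ$ put
\[
J_p=\{j\in\ZZ: hj\equiv p\bmod N\},\qquad \rho_p=\sum_{j\in J_p}c(j).
\]
An integer $p$ with $0\leq p\leq N/2$ is called a \emph{position}. It is \emph{occupied} if $J_p$ contains a denominator. Its \emph{mass} is $r_p=\rho_p$ if $0<p<N/2$, and $r_p=\rho_p/2$ if $p\in\{0,N/2\}$. Thus
\[
\sum_pr_p=12,\qquad r_0=k+\nu(N),\qquad r_{N/2}=\nu(N/2)-\nu(N)\quad(N\text{ even}).
\]
A position other than $0$, $N/4$, $N/3$, $N/2$ is called \emph{interior}. We assume that $N/4$ and $N/3$ are not occupied positions; this will hold in all our applications. We define
\begin{equation}\label{eq:V}
V(p)=3p+(4p-N)_++(3p-N)_+-\sum_{0\leq i<p}r_i\,(p-i).
\end{equation}
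The same formula defines a piecewise linear function of a real variable $p$. At an interior position we denote its left and right slopes by $\sigma_p^-$ and $\sigma_p^+=\sigma_p^--r_p$.

We substitute
\[
z=\frac{h\tau}{N}+\frac{t}{2\pi i},\qquad u=q^{1/N},\qquad w=e^{2\pi ix}.
\]
After rescaling $F$ by a factor independent of $x$, we have
\begin{equation}\label{eq:Fproduct}
\begin{split}
F={}&\frac{w^{3-r_0}(1-w)\prod_{j\in J_0}(1-e^{jt}w)^{c(j)}}{(1-w^3)(1-w^4)}\\
&\times\prod_{\pm}\prod_{i\geq1}\frac{(1-q^iw^{\pm1})\prod_{j\in J_i}(1-u^ie^{jt}w^{\pm1})^{c(j)}}{(1-q^iw^{\pm3})(1-q^iw^{\pm4})}.
\end{split}
\end{equation}
Indeed, the product formula for $\vartheta$ gives this up to a power of $w$, and both sides change sign under $w\mapsto1/w$. We keep this normalization of $F$.

Near a position $p\neq N/4,N/3$ we write $w=u^pY$ and $Y=e^y$. In each factor of \eqref{eq:Fproduct} which now contains a negative power of $u$, we use $1-A=-A(1-A^{-1})$. This extracts the power $u^{V(p)}$. At $t=0$ the result is
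\begin{equation}\label{eq:local}
F|_{t=0}=\pm u^{V(p)}\,g_p(y)\prod_{d\geq1}\prod_{n}(1-u^dY^n)^{-e_d(n)}.
\end{equation}
Here, with $S=2\sinh(y/2)$,
\[
g_0=\frac{S^{2r_0+1}}{4\sinh(3y/2)\sinh2y},\qquad g_{N/2}=\frac{S^{2r_{N/2}}}{2\sinh2y},\qquad g_p=Y^{(\sigma_p^-+\sigma_p^+)/2}S^{r_p}\quad(p\text{ interior}),
\]
and the Laurent polynomial $E_d=\sum_ne_d(n)Y^n$ is
\begin{equation}\label{eq:E}
E_d=\sum_\pm\Big(-\big(\rho_{p\mp d}+[N\mid p\mp d]\big)Y^{\pm1}+[N\mid3p\mp d]\,Y^{\pm3}+[N\mid4p\mp d]\,Y^{\pm4}\Big).
\end{equation}
A bracket is $1$ if the condition inside it holds, and $0$ otherwise. The double product in \eqref{eq:local} is $1+uE_1+O(u^2)$.

\subsection{Leading terms}

For an occupied position $p$ and small $t\neq0$, we put
\[
I_p(u,t)=\sum_{b\in J_p,\ c(b)<0}\ \Res_{y=bt}F\,dy,\qquad v(p)=\ord_uI_p .
\]
Since $F$ is odd and elliptic, \eqref{eq:residue} becomes
\begin{equation}\label{eq:sum}
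I_0+2\sum_{0<p<N/2}I_p+I_{N/2}=0,
\end{equation}
where only occupied positions contribute. We shall use the following consequence repeatedly.
\begin{equation}\tag{$*$}\label{eq:star}
\text{If $\min_pv(p)$ is finite, then it is attained at two or more occupied positions.}
\end{equation}

Let $p$ be occupied. Let $i_*$ be the order of $g_p$ at $y=0$. It is $\rho_p$ for interior $p$, and $\rho_p-1$ otherwise. Define
\[
Q(s)=\prod_{j\in J_p}(1-j/s)^{c(j)},\qquad \mu_i=\sum_{b\in J_p,\ c(b)<0}\ \Res_{s=b}s^iQ(s)\,ds\qquad(i\geq i_*).
\]
The poles $b$ are non-zero, and a polynomial can be given arbitrary jets at them. Hence some $\mu_i$ is non-zero. We let $i(p)$ be the least such $i$, and we let $B_p(u)$ be the coefficient of $y^{i(p)}$ in \eqref{eq:local}. For $p\in\{0,N/2\}$ the function $Q$ is even, so $i(p)$ is odd.

\begin{lemma}\label{lem:leading}
We have $I_p=\mu_{i(p)}B_p(u)\,t^{i(p)+1}+O(t^{i(p)+2})$ and $V(p)\leq v(p)\leq\ord_uB_p$.
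\end{lemma}

\begin{proof}
The function $1-e^{jt-y}$ is $y-jt$ times a unit. So \eqref{eq:Fproduct} gives $F=u^{V(p)}y^{i_*}Q(y/t)K(u,y,t)$, where $K=\sum_{n\geq0}K_n(u,t)y^n$ is holomorphic at the origin. Putting $y=st$, we get
\[
I_p=u^{V(p)}\sum_{i\geq i_*}\mu_i\,t^{i+1}K_{i-i_*}(u,t).
\]
Since $F|_{t=0}=u^{V(p)}y^{i_*}K(u,y,0)$, both assertions follow.
\end{proof}

\begin{definition}
A position $p$ is \emph{regular} in each of the following cases:
\begin{enumerate}
\item[(a)] $p=0$ and $r_0\leq11$;
\item[(b)] $p=N/2$ and $r_p\leq7$;
\item[(c)] $p$ is interior, $r_p\geq0$ and $\sigma_p^-+\sigma_p^+\neq0$;
\item[(d)] $p$ is interior, $r_p<0$, and either $\sigma_p^+\leq0$ or $\sigma_p^-\geq0$.
\end{enumerate}
It is \emph{symmetric} if it is interior, $r_p>0$ and $\sigma_p^-+\sigma_p^+=0$.
\end{definition}

Note that an interior position of positive odd mass is regular.

\begin{lemma}\label{lem:regular}
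If $p$ is occupied and regular, then $v(p)=\ord_uB_p=V(p)$. If $p$ is interior and $r_p<0$, then $i(p)=-1$, so that $I_p(u,0)=B_p(u)$.
\end{lemma}

\begin{proof}
We have to show that the coefficient of $y^{i(p)}$ in $g_p$ is non-zero. Write $\log(x/\sin x)=\sum_{m\geq1}\beta_mx^{2m}$, and recall that all $\beta_m$ are positive. Put $y=2\sqrt{-1}\,x$. In cases (a) and (b), the function $g_p$ is a non-zero multiple of
\[
x^{i_*}\exp\Big(\sum_m(9^m+16^m-2r_0-1)\beta_mx^{2m}\Big)\quad\text{and}\quad x^{i_*}\exp\Big(\sum_m(16^m-2r_p)\beta_mx^{2m}\Big),
\]
respectively. So every odd power $x^i$ with $i\geq i_*$ occurs.

In case (c), we have $g_p=e^{\alpha y}S^{r_p}$ with $\alpha\neq0$. The coefficient of $y^i$, for $i\geq r_p$, is non-zero and has the sign of $\alpha^{i-r_p}$.

If $p$ is interior and $r_p<0$, then $s^iQ(s)$ has no pole at $0$ for $i\geq r_p$. Taking the residue at infinity gives $\mu_i=0$ for $i\leq-2$ and $\mu_{-1}=1$. The residue of $g_p\,dy=Y^{\sigma_p^+-1}(Y-1)^{r_p}\,dY$ is $\binom{\sigma_p^+-1}{-r_p-1}$, which vanishes only if $\sigma_p^-<0<\sigma_p^+$. This settles (d).
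\end{proof}

\begin{lemma}\label{lem:symmetric}
Let $p$ be occupied and symmetric. Suppose that $E_1,\dots,E_{d-1}$ are even functions of $y$, and that the odd Taylor coefficients of $E_d$ in $y$ are all positive or all negative. Then $v(p)\leq V(p)+d$.
\end{lemma}

\begin{proof}
Here $g_p=S^{r_p}$, and the coefficients of $y^{r_p},y^{r_p+2},\dots$ in it are positive. If $i(p)-r_p$ is even, then $\ord_uB_p=V(p)$. Otherwise only the odd part of the double product in \eqref{eq:local} contributes to $B_p$. This odd part begins with $u^d$ times the odd part of $E_d$, so $\ord_uB_p=V(p)+d$.
\end{proof}

\section{The absence of denominators}\label{sec:cases}

This section proves the following statement about the exponents.

\begin{theorem}\label{thm:nodenominator}
Let $c:\ZZ\to\ZZ$ be even and finitely supported, with $\sum_jc(j)=24$ and $c(0)=2k\geq4$. If \eqref{eq:monotone}, \eqref{eq:holomorphic} and \eqref{eq:residue} hold, then $c\geq0$.
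\end{theorem}

We assume throughout that there is a denominator. The hypotheses are preserved when the support of $c$ is divided by its greatest common divisor, so we may assume that this divisor is $1$. By \eqref{eq:monotone}, if $\nu(N)=0$ then $c$ vanishes on all non-zero multiples of $N$, and so the position $0$ is not occupied. At $x=h/N$, the inequality \eqref{eq:holomorphic} reads
\begin{equation}\label{eq:massbound}
\sum_pr_p\,p(N-p)\leq2N^2.
\end{equation}

\subsection{The case of orders 2 and 8}

\begin{lemma}\label{lem:two}
We have $\sum_{j>0\text{ odd}}c(j)=6$, and there is an odd denominator.
\end{lemma}

\begin{proof}
Take $N=2$. The sum in question is $r_1$. It satisfies $0\leq r_1\leq8$ by \eqref{eq:monotone} and \eqref{eq:massbound}. We have $V(0)=0$ and $V(1)=r_1-6$.

If $r_1=0$, then the position $1$ is occupied, because $c(j)\neq0$ for some odd $j$. It is regular and $V(1)<0$, contrary to \eqref{eq:star}. If $1\leq r_1\leq7$, then both positions are regular. So \eqref{eq:star} shows that both are occupied and that $r_1=6$. It remains to exclude $r_1=8$. In this case the position $0$ is regular and $V(0)<V(1)$, so all denominators are odd.

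Now take $N=8$. Only the positions $1$ and $3$ can be occupied. We have $r_1+r_3=8$ and $r_0+r_2+r_4=4$, with $r_0\geq2$ and $r_2,r_4\geq0$. Replacing $h$ by $3h$ exchanges $r_1$ and $r_3$, so we may assume that $r_1\geq4$. Then the position $1$ is regular, and
\[
V(3)-V(1)=11-2r_0-2r_1-r_2<0,\qquad \sigma_3^+=r_4-2\leq0 .
\]
By \eqref{eq:star}, the position $3$ must be occupied and not regular. Thus $r_3=4-2r_4$. The case $r_4=2$, $r_3=0$ violates \eqref{eq:massbound} for $3h$, so the position $3$ is symmetric. There $E_1=Y^3-r_2Y-2r_4Y^{-1}$ with $r_2\leq2$, and Lemma \ref{lem:symmetric} gives $v(3)\leq V(3)+1$. But now $V(3)-V(1)=-1-r_0-3r_4\leq-3$, which again contradicts \eqref{eq:star}.
\end{proof}

\subsection{The case of order 7}

For $N=7$ the data are listed in Table \ref{table:seven}. Replacing $h$ by $2h$ moves the positions by $1\mapsto2\mapsto3\mapsto1$. We call this a \emph{rotation}. It changes $(r_1,r_2,r_3)$ into $(r_3,r_1,r_2)$.

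\begin{table}[ht]
\caption{Orders and slopes for $N=7$}\label{table:seven}
\renewcommand\arraystretch{1.3}
\[
\begin{array}{|c|c|c|c|c|}
\hline
p&V(p)-V(p-1)&\sigma_p^-&\sigma_p^+&\sigma_p^-+\sigma_p^+=0\\ \hline
1&3-r_0&3-r_0&3-r_0-r_1&r_1=6-2r_0\\ \hline
2&4-r_0-r_1&7-r_0-r_1&r_3-5&r_3=r_0+r_1-2\\ \hline
3&r_3-3&r_3-2&-2&r_3=4\\ \hline
\end{array}
\]
\end{table}

\begin{lemma}\label{lem:seven}
For $N=7$ we have $r_0=3$, and for a suitable $h$ one of the following holds.
\begin{enumerate}
\item[(A)] $(r_1,r_2,r_3)=(3,3,3)$, and the positions $1,2,3$ are all occupied.
\item[(B)] $(r_1,r_2,r_3)=(A,3,6-A)$ with $A\in\{4,5\}$, and the occupied positions are $0$ and $1$. Moreover $k=2$, $\nu(7)=1$ and $i(0)=5$.
\end{enumerate}
\end{lemma}

\begin{proof}
We first show that all masses are non-negative. Since $r_1+r_2+r_3=\nu(1)-\nu(7)\geq0$, at most two of them are negative. If there are any, we rotate them to the position $3$, or to the positions $2$ and $3$. At $t=0$ only these positions contribute to \eqref{eq:sum}. By Lemma \ref{lem:regular}, $I_3(u,0)$ has order $V(3)<V(2)$, which is impossible.

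Next, one of the positions $1,2,3$ is occupied. Otherwise $r_1+r_2+r_3>0$, because the support of $c$ is not contained in $7\ZZ$. The position $0$ would then be regular and the only occupied one.

\textbf{(I)} Let $r_0\geq4$. Then $V(2)\leq V(1)<0$, the position $1$ is regular, and $r_1+r_2+r_3\leq8$. If an occupied non-zero position has mass at most $2$, we rotate it to $3$. It is then regular and $V(3)<V(2)$, contrary to \eqref{eq:star}. So there are at most two occupied non-zero positions, each of mass at least $3$. If there is one, we rotate it to $1$. If there are two, we rotate them to $1$ and $2$; then $r_3\leq2$, the position $2$ is regular, and $V(2)<V(1)$. Both cases contradict \eqref{eq:star}.

\textbf{(II)} Let $r_0=2$. Then $\nu(7)=0$, so $0$ is not occupied. The inequality \eqref{eq:massbound} says that $r_3\leq2r_1-1$, for every rotation. Since $r_1+r_2+r_3=10$, this leaves the rotations of $(5,3,2)$ and of $(3,3,4)$.

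For $(5,3,2)$ the three positions are regular and $(V(1),V(2),V(3))=(1,-2,-3)$, contrary to \eqref{eq:star}. For $(3,3,4)$ these values are $(1,0,1)$ and the position $2$ is regular, so it is not occupied. After a rotation the masses are $(4,3,3)$, and only $1$ and $2$ can be occupied. They are regular, with $V(1)=1$ and $V(2)=-1$. This contradicts \eqref{eq:star}.

\textbf{(III)} Let $r_0=3$ and $(r_1,r_2,r_3)=(3,3,3)$. All positions are regular, $V(0)=V(1)=0$ and $V(2)=V(3)=-2$. So if $2$ is occupied, then so is $3$. Applying this to all rotations gives (A).

\textbf{(IV)} Let $r_0=3$ and $(r_1,r_2,r_3)\neq(3,3,3)$. We rotate so that $(r_1,r_2,r_3)=(A,B,C)$ with $A\geq3$ and $C\leq2$. All positions are then regular, and $V(3)<V(2)<V(1)=V(0)=0$. So the occupied positions are $0$ and $1$. Since $k+\nu(7)=3$ and $0$ is occupied, we have $k=2$ and $\nu(7)=1$.

After any rotation, the occupied non-zero position must have $v=0$. After one rotation it is the position $2$, with $V(2)=1-C$, and it is regular unless $B=C+1$. Hence $C=1$, or $(A,B,C)=(4,3,2)$. After two rotations it is the position $3$, with $V(3)=A-B-2$, and it is regular unless $A=4$. For $C=1$ this leaves $(5,3,1)$ and $(4,4,1)$. In the second case $V(3)=-2$ and $E_1=-Y-4Y^{-1}$, so $v(3)\leq-1$ by Lemma \ref{lem:symmetric}, which is impossible.

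It remains to find $i=i(0)$, which is odd and at least $5$. By Lemmas \ref{lem:leading} and \ref{lem:regular}, the two occupied positions have the same index $i$. Their moments $\mu_i$ and the constant term of $B_0$ change at most by signs under a rotation. So \eqref{eq:sum} shows that the coefficient of $u^0$ in $B_1$ agrees, up to sign, with that in $B_3$ after two rotations.

If $A=5$, we have $g_1=Y^{-5/2}S^5$ and $g_3=Y^{1/2}S^5$. So $S^5\cosh(5y/2)$ and $S^5\cosh(y/2)$ have the same coefficient of $y^i$. If $A=4$, we have $g_1=Y^{-2}S^4$, while at the position $3$ we have $V(3)=-1$, $g_3=S^4$ and $E_1=-2Y-4Y^{-1}$. So $S^4\sinh2y$ and $2S^4\sinh y$ have the same coefficient of $y^i$. In both cases the first coefficient is strictly larger for odd $i>5$. Hence $i=5$.
\end{proof}

Since $r_0\geq k$, this already proves Theorem \ref{thm:nodenominator} for $k\geq4$.

\subsection{The case of order 14}

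We choose an odd representative of $h$ and take $N=14$. The positions $0,1,2,3$ for $N=7$ split into the pairs $\{0,7\}$, $\{1,6\}$, $\{2,5\}$, $\{3,4\}$. We write
\[
a=r_1,\qquad b=r_5,\qquad e=r_3,\qquad \epsilon=r_7=\nu(7)-\nu(14).
\]
Then $r_0=3-\epsilon$ and $\epsilon\in\{0,1\}$. If $\epsilon=1$, then $\nu(14)=0$ and the position $0$ is not occupied. Lemma \ref{lem:two} gives $a+b+e=6-\epsilon$. The position $7$ is regular. For $p=1,\dots,7$, the difference $V(p)-V(p-1)$ is obtained by subtracting $r_0+\dots+r_{p-1}$ from $3,3,3,5,8,10,10$, respectively. Replacing $h$ by $3h$ or by $5h$ moves the positions $(1,2,3,4,5,6)$ to $(3,6,5,2,1,4)$ or to $(5,4,1,6,3,2)$, respectively.

\begin{lemma}\label{lem:A}
Case \textup{(A)} does not occur.
\end{lemma}

\begin{proof}
Here $(r_1,\dots,r_6)=(a,3-b,e,3-e,b,3-a)$, and changing $h$ permutes $(a,b,e)$ cyclically. The inequality \eqref{eq:massbound} gives
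\begin{equation}\label{eq:cyclic}
b\leq a+3-2\epsilon,\qquad e\leq b+3-2\epsilon,\qquad a\leq e+3-2\epsilon .
\end{equation}
Put $f=\epsilon-a+b$. We have $V(1)=\epsilon$ and $V(7)-V(6)=\epsilon-2$, and the other data are as follows.
\[
\renewcommand\arraystretch{1.3}
\begin{array}{|c|c|c|c|c|c|}
\hline
p&2&3&4&5&6\\ \hline
V(p)-V(p-1)&\epsilon-a&f-3&f-e-1&f-1&\epsilon-a+1\\ \hline
\sigma_p^-&\epsilon-a&f-3&f-e+1&f+1&\epsilon-a+1\\ \hline
\sigma_p^+&f-3&f-e-3&f-2&\epsilon-a+1&\epsilon-2\\ \hline
\end{array}
\]
By (A), each of the pairs $\{1,6\}$, $\{2,5\}$, $\{3,4\}$ contains an occupied position.

\textbf{(I)} Let $\epsilon=0$ and $(a,b,e)\neq(2,2,2)$. We may assume that $a$ is the largest of the three numbers. Then $a\geq3$ and $f\leq0$, and $e\geq0$ by \eqref{eq:cyclic}. The table shows that $0=V(1)>V(2)>\dots>V(7)$, and that $\sigma_p^+<0$ and $\sigma_p^-+\sigma_p^+<0$ for $2\leq p\leq6$. So the positions $2,\dots,7$ are regular. By \eqref{eq:star} none of them is occupied, a contradiction.

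\textbf{(II)} Let $\epsilon=0$ and $a=b=e=2$. Then
\[
(V(1),\dots,V(7))=(0,-2,-5,-8,-9,-10,-12).
\]
The positions $7$ and $6$ are regular, and hence are not occupied. Varying $h$, we see that $2$ and $4$ are not occupied either. So the symmetric position $5$ is occupied. There $E_1=Y^3-Y-Y^{-1}$, and so $v(5)\leq-8<V(3)$, contrary to \eqref{eq:star}.

\textbf{(III)} Let $\epsilon=1$. By \eqref{eq:cyclic} we may assume that $(a,b,e)=(1,2,2)$. Then
\[
(V(1),\dots,V(7))=(1,1,0,-1,0,1,0).
\]
The position $4$ has mass $1$ and is regular, so it is not occupied. Now replace $h$ by $5h$. Then $6$ is not occupied, $(a,b,e)=(2,1,2)$, and
\[
(V(1),\dots,V(7))=(1,0,-3,-6,-7,-7,-8).
\]
The positions $7,5,4,3$ are regular. By \eqref{eq:star} none of them is occupied, a contradiction.
\end{proof}

We are therefore in case (B), and $k=2$. For a multiple $N$ of $14$, consider the following statement.
\begin{quote}
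$\mathrm{H}(N)$: every multiple of $7$ in the support of $c$ is divisible by $N$, and for a suitable $h$ modulo $N$ only the positions $0$ and $1$ are occupied.
\end{quote}

\begin{lemma}\label{lem:B}
The statement $\mathrm{H}(14)$ holds.
\end{lemma}

\begin{proof}
Take $h$ as in (B). Only the positions $0,1,6,7$ can be occupied, and
\[
(r_1,\dots,r_6)=(a,\,3-b,\,e,\,6-A-e,\,b,\,A-a).
\]
Unoccupied positions have non-negative mass. So $0\leq b\leq3$ and $0\leq e\leq6-A$, and hence $a\geq A-3-\epsilon$. We compute
\[
V(1)=\epsilon,\qquad V(7)=2A-18-4a+4b+8\epsilon,\qquad V(6)=V(7)+2-\epsilon .
\]

Suppose that $\epsilon=1$. Then $7$ is occupied and $0$ is not. Since $V(7)<V(6)$, \eqref{eq:star} shows that $1$ is occupied with $v(1)=V(7)$. This number is even, so the position $1$ is not regular. Its slopes are $1$ and $1-a$, so $a=2$. There $E_1=-5Y-r_2Y^{-1}$ with $r_2\leq3$, and hence $1\leq v(1)\leq2$. It follows that $V(7)=2$, that is, $A=4$, $b=3$ and $e=0$. For $3h$ we then have $(r_0,\dots,r_7)=(2,3,2,2,2,0,0,1)$ and
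\[
(V(1),\dots,V(7))=(1,-1,-5,-9,-12,-13,-14).
\]
This contradicts \eqref{eq:star}, because $7$ is occupied.

So $\epsilon=0$ and $V(7)\leq6-2A<0$. By \eqref{eq:star} the position $7$ is not occupied. Its mass is zero, so $c$ vanishes on $J_7$. The position $1$ is occupied by Lemma \ref{lem:two}. The position $6$ is regular, since $\sigma_6^+=-2$ and $r_6\leq3$, and $V(6)\leq8-2A\leq0$. If it is occupied, then $V(6)=0$, which forces $A=4$ and $(a,b,e)=(1,3,2)$. For $5h$ we then have $(r_0,\dots,r_7)=(3,2,3,3,0,1,0,0)$. The position $5$ is occupied and regular, with $V(5)=-16$. The other occupied positions are $0$ and $2$, and $V(2)=-2$. This contradicts \eqref{eq:star}, so $6$ is not occupied.
\end{proof}

\subsection{The case of order \texorpdfstring{$14\cdot2^n$}{14 times a power of 2}}

\begin{lemma}\label{lem:tower}
The statement $\mathrm{H}(N)$ implies $\mathrm{H}(2N)$.
\end{lemma}

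\begin{proof}
We work modulo $2N$, with the two lifts $h$ and $h+N$ of the given $h$. Only the positions $0,1,N-1,N$ can be occupied. Put $\epsilon=r_N\in\{0,1\}$, so that $r_0=3-\epsilon$. The position $N$ is regular, and \eqref{eq:V} gives
\[
V(1)=\epsilon,\qquad V(N)=\sum_pp\,r_p-6N,\qquad V(N-1)=V(N)+2-\epsilon .
\]
By Lemma \ref{lem:two} the odd positions have total mass $6$, so $V(N)$ is even. The positions $2,4,\dots,N-2$ have non-negative masses with sum $3$. Passing from $h$ to $h+N$ fixes the even positions and sends an odd position $p$ to $N-p$. If $V'$ denotes the function for $h+N$, then
\begin{equation}\label{eq:twolifts}
V(N)+V'(N)=2\sum_{p\text{ even}}p\,r_p-6N .
\end{equation}

\textbf{(I)} We show that $\epsilon=1$ is impossible. In this case $N$ is occupied and $0$ is not. As in Lemma \ref{lem:B}, for both lifts the position $1$ is occupied with $v(1)=V(N)$, and so it is not regular. Since $\sigma_1^-=1$, this forces $r_1=2$. Then $E_1=-5Y-r_2Y^{-1}$ gives $v(1)\leq2$. We conclude that
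\begin{equation}\label{eq:tie}
r_1=r_{N-1}=2,\qquad V(N)=V'(N)=2 .
\end{equation}

Now go back to the modulus $N$. There the positions $0,1,2$ have masses $3$, $4$ and $r=r_2+r_{N-2}$. The position $0$ contains the same exponents as for the modulus $7$, so $i(0)=5$. The positions $0$ and $1$ are regular, and no other is occupied. By \eqref{eq:sum} and Lemma \ref{lem:leading}, $i(1)=5$ and $B_1$ is proportional to $B_0$. At the position $0$ we have $i_*=5$ and $E_1=-4Y-4Y^{-1}$. At the position $1$ we have $g_1=Y^{-2}S^4$ and $E_1=-7Y-rY^{-1}$. The coefficient of $y^5$ in $Y^\alpha S^4$ is $\alpha$, so
\[
B_0=\mathrm{const}\cdot\big(1-8u+O(u^2)\big),\qquad B_1=\pm\big(2-(7+3r)u+O(u^2)\big).
\]
Hence $r=3$. With $n=r_{N-2}\in\{0,1,2,3\}$, the right side of \eqref{eq:twolifts} is therefore $2N(n-2)+12-8n$. This is negative for $n\leq2$, and at least $16$ for $n=3$. That contradicts \eqref{eq:tie}.

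\textbf{(II)} So $\epsilon=0$. The right side of \eqref{eq:twolifts} is at most $-12$, and we choose the lift with $V(N)\leq-6$. By \eqref{eq:star} the position $N$ is not occupied. Its mass is zero, so $c$ vanishes on $J_N$.

It remains to show that $N-1$ is not occupied. Suppose that it is. We have $V(N-1)\leq-4$, so by \eqref{eq:star} it is not regular. Since $\sigma_{N-1}^+=-2$, it is symmetric and $r_{N-1}=4$.

We claim that $r_1\geq0$. Otherwise, for the other lift, $N-1$ would be the only position of negative mass, and it would be regular. It would then give the only non-zero term of \eqref{eq:sum} at $t=0$, which is impossible. Since the odd positions have total mass $6$, it follows that $r_{N-3}\leq2$.

At the position $N-1$, formula \eqref{eq:E} gives
\[
E_1=-r_{N-2}Y,\qquad E_2=-r_{N-3}Y-4Y^{-1}.
\]
Lemma \ref{lem:symmetric} applies with $d=1$ or $d=2$, and so $v(N-1)\leq-2$. This contradicts \eqref{eq:star}.
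\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:nodenominator}]
If there is a denominator, then by Lemmas \ref{lem:seven} and \ref{lem:A} there is one which is divisible by $7$. By Lemmas \ref{lem:B} and \ref{lem:tower}, it is divisible by $14\cdot2^n$ for every $n$. This is absurd.
\end{proof}

\section{The classification}\label{sec:main}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\varphi=\Theta_c$ be a pure theta block of $q$-order one. By \eqref{eq:quotient} and \eqref{eq:blockproduct}, $\psi=-(\varphi|T_2)/\varphi$ is a weak Jacobi form of weight $0$ and index $1$, with integral coefficients and with $\psi_0=\sum c(\ell)\zeta^\ell$. Proposition \ref{prop:pure} and \eqref{eq:borch} give $\Grit(\varphi)=\Borch(\psi)$.

Conversely, after rescaling $\varphi$, suppose that $\Grit(\varphi)=\Borch(\psi)$. By Lemma \ref{lem:order}, $\varphi=\Theta_c$ has $q$-order one. Choose $\lambda\in L\setminus\{0\}$ such that $\ell\mapsto(\ell,\lambda)$ is injective on the support of $c$ together with $0$. Then $\varphi(\tau,z\lambda)$ is a non-zero holomorphic Jacobi form of rank one and positive index, so $k\geq2$ by Skoruppa's theorem. Up to sign it is the theta block whose exponent at $j=(\ell,\lambda)$ is $c(\ell)$.

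The Hecke operators commute with this restriction, so the conclusions of Lemma \ref{lem:order} hold for $\varphi(\tau,z\lambda)$. By Lemma \ref{lem:constraints} and Proposition \ref{prop:residue}, its exponents satisfy the hypotheses of Theorem \ref{thm:nodenominator}. Hence $c\geq0$, and $\varphi$ is pure.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
By the Eichler criterion, the orbit of a primitive vector of the dual of $2U\oplus L(-1)$ under the discriminant kernel is determined by its norm and its class in the discriminant group. So the divisor of the lift is a linear combination of Heegner divisors. Bruinier's converse theorem \cite[Theorem 5.12]{Bru02} says that, for a lattice which splits two hyperbolic planes, a modular form for the discriminant kernel with such a divisor is a constant multiple of a Borcherds product.

By Theorem \ref{thm:main}, the lifted form is a multiple of \eqref{eq:pure}, and we saw that $k\geq2$. Comparing indices gives $\sum_{i=1}^{12-k}(\ell_i,x)^2=(x,x)$ for all $x\in L$. So $x\mapsto((\ell_i,x))_i$ embeds $L$ into $\ZZ^{12-k}$. In particular $k\leq11$ and $\rk L\leq\min(2k,12-k)\leq8$. The same identity shows that $(\ell_i,\ell_i)\leq1$, which leaves only finitely many choices for the vectors $\ell_i\in L^*$.
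\end{proof}

\subsection{Further remarks}

\begin{remark}
For paramodular forms of level $t$, the Gritsenko lifts of weight $k$ which are Borcherds products correspond to the unordered representations $2t=a_1^2+\dots+a_{12-k}^2$ by positive integers such that $\sum_i\{a_ix\}(1-\{a_ix\})\leq2$ for all real $x$. The inequality is automatic for $k\geq4$. For $t=1$ the only representation is $2=1^2+1^2$, which recovers the result of Heim and Murase on $\chi_{10}$.
\end{remark}

\begin{remark}
Theorem \ref{thm:main} concerns Jacobi forms with trivial character. For lifts with a character, denominators do occur: some of the Borcherds products in \cite{GN98} are additive lifts of $\eta^d\vartheta(\tau,2z)/\vartheta(\tau,z)$. We do not classify the lifts of this kind.
\end{remark}

\end{document}
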